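\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\Gm{\mathbb{G}_{\mathrm m}}
\def\one{\mathbf{1}}
\def\et{\text{\rm\'et}}
\def\MGL{\mathrm{MGL}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ov}{\overline}

\title[Surjectivity implies injectivity]{Surjectivity implies injectivity for the integral cycle class map}
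\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14C25, Secondary: 14F20, 14F42, 14G15}

\begin{document}

\begin{abstract}
Scavia and Suzuki used Totaro's cobordism obstruction to show that the integral $\ell$-adic cycle class map need not be injective over a finite field. We prove that its injectivity is governed by its surjectivity. If the cycle class map on $(r+2)$-cycles has torsion-free cokernel for all smooth projective varieties, then $CH_r(X)/\ell^m$ injects into \'etale cohomology for every smooth projective $X$. The analogous form of the integral Tate conjecture for algebraic cobordism implies that motivic cohomology with $\Z/\ell^m$ coefficients is finite in all bidegrees, as predicted by Bass's conjecture. Together with Beilinson's conjecture, it implies that Totaro's obstruction accounts for the whole kernel of the cycle class map.
\end{abstract}

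\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $k$, let $\ell$ be a prime invertible in $k$, and consider the cycle class map
\[
\cl\colon CH^i(X)\otimes\Z_\ell\to H^{2i}(X,\Z_\ell(i))
\]
with values in continuous \'etale cohomology. Jannsen \cite[Question 2.8]{Jan94} asked whether $\cl\otimes\Q$ is injective for finitely generated $k$. When $k$ is finite, this is a form of a conjecture of Beilinson. Scavia and Suzuki \cite{SS23} showed that $\cl$ itself can have a kernel. Their examples over infinite fields have several different origins, but their example over a finite field is topological: it is a $2$-torsion cycle, going back to Totaro \cite{Tot97} and Quick \cite{Qui11}, which vanishes in cohomology and is detected by cobordism. One would like to know whether anything else can go wrong.

\begin{q}\label{q-kernel}
Let $k$ be finite. Is the kernel of $\cl$ entirely accounted for by cobordism? Does it vanish when $\ell$ is large compared with $\dim X$?
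\end{q}

A positive answer would settle the $\ell$-primary part of Bass's finite generation conjecture for Chow groups over finite fields. Even the following weak form of that conjecture is open.

\begin{q}\label{q-bass}
Let $k$ be finite. Are the groups $CH^i(X)/\ell$, and more generally the motivic cohomology groups $H^{p,q}(X,\Z/\ell)$, finite?
\end{q}

Divisors are well understood, and so are zero-cycles, by class field theory and the work of Kerz--Saito \cite{KS12}. In codimension $2$, the map $\cl$ is injective on torsion \cite{CTSS83}, while the finiteness of $CH^2(X)/\ell$ is equivalent to that of the third unramified cohomology group \cite{CTK13}. For recent progress on one-cycles, see \cite{SS26,TX26}. The rational conjectures are not known to answer either question. For example, for abelian varieties the Tate conjecture gives finite generation only up to groups of finite exponent \cite{Kah23}.

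In this paper we reduce both questions, in every codimension, to a statement about the \emph{image} of the cycle class map (together with Beilinson's conjecture, in the case of Question \ref{q-kernel}). For fixed $k$ and $\ell$, consider the following property.

\begin{itemize}
\item[$(\mathrm T_s)$] For every smooth projective $k$-variety $P$, the cycle class map on $CH_s(P)\otimes\Z_\ell$ has torsion-free cokernel.
\end{itemize}

Over a finite field, $(\mathrm T_s)$ is exactly what one must add to the Tate conjecture for $s$-cycles to obtain the surjectivity of $\cl$. The property $(\mathrm T_0)$ holds over finite fields by Chebotarev's theorem, and Schoen \cite{Sch98} deduced $(\mathrm T_1)$ over $\ov\F_p$ from the Tate conjecture for divisors on surfaces. Examples of Atiyah--Hirzebruch type \cite{CTS10,PY15} show that $(\mathrm T_s)$ fails when $s$ is large compared with $\ell$. We know of no counterexample over a finite field or over $\ov\F_p$ in which $\ell$ is large compared with $s$.

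\begin{thm}[see Theorem \ref{main}]\label{thm-chow}
Let $k$ be finite or algebraically closed, let $X$ be a smooth projective $k$-variety of dimension $d$, and let $r\geq0$.

(a) If $(\mathrm T_{r+2})$ holds, then for all $m\geq 1$ the cycle class map
\[
CH_r(X)/\ell^m\to H^{2d-2r}(X,\mu_{\ell^m}^{\otimes(d-r)})
\]
is injective. In particular, $CH_r(X)/\ell^m$ is finite.

(b) If $k$ is finite and $(\mathrm T_{r+3})$ holds, then the kernel of $\cl$ on $CH_r(X)\otimes\Z_\ell$ is uniquely divisible. Thus $\cl$ is injective on torsion, and it is injective if $\cl\otimes\Q$ is.
\end{thm}

To treat all primes at once we pass to cobordism, where the obstruction of Atiyah and Hirzebruch disappears. Let $\MGL^{p,q}$ be algebraic cobordism and let $\MGL^{p,q}_\et$ be its $\ell$-adic \'etale version, recalled in Section \ref{sec-prelim}.

\begin{thm}\label{thm-mgl}
Let $k$ be finite or algebraically closed. The following are equivalent.

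(i) For every smooth projective $k$-variety $P$ and every $i$, the cokernel of the map $\MGL^{2i,i}(P)\otimes\Z_\ell\to\MGL^{2i,i}_\et(P)$ is torsion-free.

(ii) For every smooth projective $k$-variety $X$ and every $m\geq 1$, the map
\[
\MGL^{p,q}(X,\Z/\ell^m)\to\MGL^{p,q}_\et(X,\Z/\ell^m)
\]
is bijective for $p<2q$ and injective for $p=2q$.
\end{thm}

The source in (ii) vanishes for $p>2q$, so (ii) is a comparison theorem of Quillen--Lichtenbaum type in the largest possible range. To state its consequences, let $\LL$ be the Lazard ring, and let $A^i(X)\subset\MGL_\et^{2i,i}(X)$ be the subgroup of classes having a non-zero multiple in the image of $\MGL^{2i,i}(X)\otimes\Z_\ell$.

\begin{thm}\label{thm-bass}
Let $k$ be finite or algebraically closed, and assume condition (i) of Theorem \ref{thm-mgl}.

(a) For every smooth $k$-variety $U$, all the groups $H^{p,q}(U,\Z/\ell^m)$ are finite.

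(b) For every smooth projective $X$, we have $CH^*(X)/\ell^m\simeq A^*(X)\otimes_\LL\Z/\ell^m$.

(c) If $k$ is finite and $\cl\otimes\Q$ is injective for $X$ in all codimensions, then
\[
CH^*(X)\otimes\Z_\ell\simeq A^*(X)\otimes_\LL\Z.
\]
In particular $CH^*(X)\otimes\Z_\ell$ is finitely generated over $\Z_\ell$, and the kernel of $\cl$ is the kernel of the Thom map $A^*(X)\otimes_\LL\Z\to H^{2*}(X,\Z_\ell(*))$. If $X$ also satisfies the Tate conjecture, then $A^*(X)=\MGL_\et^{2*,*}(X)$.
\end{thm}

\begin{rem}
(a) These theorems are implications between open statements. We do not prove $(\mathrm T_s)$ or condition (i), and so we do not answer Questions \ref{q-kernel} and \ref{q-bass} unconditionally.

(b) Read backwards, Theorem \ref{thm-chow} says that every failure of injectivity modulo $\ell^m$ forces a failure of the integral Hodge or Tate conjecture over the same field. The familiar constructions go the other way: they start from a non-algebraic class and produce a torsion cycle over a transcendental extension; see \cite{Sch00} and \cite[Lemma 5.1]{SS23}.

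(c) The implications do not hold variety by variety. A very general principally polarized complex abelian threefold satisfies the integral Hodge conjecture, although its group $CH_1/\ell$ is infinite \cite{Tot16}. Of course, $(\mathrm T_1)$ fails over $\C$ for all large $\ell$, by Koll\'ar's examples \cite{Kol92}.
\end{rem}

Let us describe the proofs. A cycle with trivial class bounds a topological chain. By deformation to the normal cone, we turn this chain into a homology class $x$ on a smooth \emph{open} variety $U$, and it suffices to show that $x$ is motivic modulo $\ell^m$. The principle that surjectivity for non-proper varieties implies injectivity is not new. It underlies the passage from the Bloch--Kato conjecture to the Beilinson--Lichtenbaum conjecture \cite{SV00,GL01}, and it appears with rational coefficients in \cite{Jan90,BS24}. The difficulty is to return to projective varieties. Rationally this is impossible, because $x$ need not come from a pure motive.

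Our key result (Proposition \ref{key}), which is unconditional, says that it is always possible modulo $\ell^m$: the class $x$ is the image of an $\ell$-adic class on a smooth projective variety $P$ under a morphism of motives $M(P)\to M(U)/\ell^m$. The variety $P$ is highly ramified along the boundary of $U$, so that all residues become divisible by $\ell^m$, and yet the homology of $U$ lifts to it. It is obtained by applying the Godeaux--Serre construction to a root stack. The analogous fact for profinite homotopy types of infinite root stacks is due to Carchedi, Scherotzke, Sibilla and Talpo \cite{CSST}.

The following problem remains.

\begin{q}
Does condition (i) of Theorem \ref{thm-mgl} hold over finite fields? Does it follow from the Tate conjecture?
\end{q}

Section \ref{sec-prelim} sets up the \'etale realization. In Section \ref{sec-key} we prove Proposition \ref{key}. In Section \ref{sec-main} we prove a general form of Theorem \ref{thm-chow}, valid for both motivic cohomology and cobordism, and in Section \ref{sec-mgl} we deduce Theorems \ref{thm-mgl} and \ref{thm-bass}.

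\subsection*{Notation}
From now on $k$ is finite or algebraically closed, hence perfect and of cohomological dimension at most $1$. A $k$-variety is a reduced quasi-projective $k$-scheme. We do not require it to be connected or geometrically connected, so $(\mathrm T_s)$ includes varieties over finite extensions of $k$. We write $\LL=\Z[a_1,a_2,\dots]$, with $a_t$ in the homogeneous part $\LL_t$ of degree $t$.

\section{Motives and their \'etale realization}\label{sec-prelim}

Let $E$ be one of the commutative ring spectra $H\Z_{(\ell)}$ and $\MGL_{(\ell)}$ in the stable motivic $\infty$-category $\mathrm{SH}(k)$. We call $E$-modules \emph{motives}. We write $\one$ for the unit, $M(U)=E\wedge\Sigma^\infty_+U$ for the motive of a smooth variety, $N\{r\}=\Sigma^{2r,r}N$, and $N/\ell^m$ for the cofiber of $\ell^m$ on $N$. The identity of $N/\ell^m$ is killed by $\ell^{2m}$. For Gysin triangles, Gysin morphisms $f^!$ and duality we refer to D\'eglise \cite{Deg08}.

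By the theorem of Hopkins--Morel and Hoyois, $H\Z_{(\ell)}=\MGL_{(\ell)}/(a_1,a_2,\dots)$. The slice filtration $f_t\MGL_{(\ell)}$ has graded pieces $H\Z_{(\ell)}\{t\}\otimes\LL_t$, and $f_t\MGL_{(\ell)}$ is built by colimits from the $\MGL_{(\ell)}\{j\}$ with $j\geq t$; see \cite[\S\S7--8]{Hoy15} and \cite{Spi10}. It follows that for smooth $U$ we have
\begin{gather}
E^{p,q}(U)=0\quad\text{if } p>2q \text{ or } p>q+\dim U,\label{vanishing}\\
\MGL_{(\ell)}^{2*,*}(U)\otimes_\LL\Z=CH^*(U)\otimes\Z_{(\ell)}.\label{quotient}
\end{gather}

\begin{lem}\label{alteration}
Let $B$ be an integral projective $k$-variety and let $U\subset B$ be a dense open subset. There is a projective generically finite morphism $f\colon B'\to B$ of degree prime to $\ell$, with $B'$ smooth and connected, such that $B'-f^{-1}(U)$ is a strict normal crossings divisor. For every smooth open subset $V\subset B$, the Gysin morphism $f^!\colon M(V)\to M(f^{-1}(V))$ is split injective.
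\end{lem}

\begin{proof}
The first assertion is Gabber's theorem \cite[Theorem 2.1]{IT14}. The composition $f\circ f^!$ is multiplication by $f_*(1)\in E^{0,0}(V)$, whose image in $CH^0(V)\otimes\Z_{(\ell)}$ is $\deg f$. By (\ref{vanishing}) and (\ref{quotient}), the element $f_*(1)-\deg f$ is nilpotent. Hence $f_*(1)$ is a unit.
\end{proof}

Let $\mathcal E$ be the category of $\ell$-complete hypersheaves of spectra on the small \'etale site of $k$. Bachmann's rigidity theorem \cite[Theorem 6.6]{Bac21} identifies $\mathcal E$ with the $\ell$-completed \'etale localization of $\mathrm{SH}(k)$. We thus have a colimit-preserving symmetric monoidal functor
\[
\rho\colon\mathrm{SH}(k)\to\mathcal E .
\]
Maps from $\rho(\Sigma^\infty_+U)$ to $F$ compute the \'etale cohomology of $U$ with coefficients in $F$. The object $\rho(S^{2,1})$ is a form of the $\ell$-complete $2$-sphere, and $\rho(H\Z/\ell^m)=\Z/\ell^m$. We let $E_\et^{p,q}(U)$ be the cohomology theory defined by $\rho(E)$. For $E=H\Z_{(\ell)}$ it is $H^p(U,\Z_\ell(q))$, and $\rho$ induces the usual cycle class maps.

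Say that $F\in\mathcal E$ is \emph{$a$-connective} if the homotopy sheaves of $F/\ell$ vanish in degrees $<a$. This property is stable under colimits and extensions, and connectivities add under smash products. If $F$ is $a$-connective, then its spectrum of sections over a variety of $\ell$-cohomological dimension $c$ is $(a-c)$-connective. Since \'etale cohomology vanishes in negative degrees, $\rho(\Sigma^\infty_+U)$ is $0$-connective. The spectrum $\MGL$ is built from such suspension spectra by colimits and extensions. Hence $\rho(E)$ is $0$-connective and $\rho(f_t\MGL_{(\ell)})$ is $2t$-connective. We get a spectral sequence, with finite filtration on the abutment,
\begin{equation}\label{ahss}
H^{p+2t}(U,\Z_\ell(q+t))\otimes\LL_t\ \Rightarrow\ \MGL_\et^{p,q}(U),
\end{equation}
and a similar one with $\Z/\ell^m$ coefficients. In particular, $E_\et^{p,q}(U)$ is a finitely generated $\Z_\ell$-module and $E_\et^{p,q}(U,\Z/\ell^m)$ is finite.

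For a motive $N$, the functor $\rho$ induces a map of $\ell$-complete spectra
\[
\operatorname{map}(\one,N)^\wedge_\ell\to R\Gamma(k,\rho(N)).
\]
We denote the homotopy groups of its source, target and cofiber by $\pi_j(N)$, $\pi_j^\et(N)$ and $C_j(N)$. These are homological functors of $N$ with values in derived $\ell$-complete groups, and there is an exact sequence
\begin{equation}\label{les}
\cdots\to\pi_j(N)\to\pi_j^\et(N)\to C_j(N)\xrightarrow{\partial}\pi_{j-1}(N)\to\cdots .
\end{equation}
An element of $\pi_j^\et(N)$ is called \emph{motivic} if it comes from $\pi_j(N)$.

Let $X$ be smooth and projective of pure dimension $d$, and put $i=d-r$. By duality,
\[
\pi_j(M(X)\{-r\}/\ell^m)=E^{2i-j,i}(X,\Z/\ell^m),\qquad \pi_j^\et(M(X)\{-r\})=E_\et^{2i-j,i}(X).
\]
By (\ref{vanishing}), the group $\pi_j(M(X)\{-r\})$ vanishes for $j<0$, and for $j=0$ it is the derived $\ell$-completion of $E^{2i,i}(X)$. By Nakayama's lemma, $C_0(M(X)\{-r\})$ is therefore the cokernel of $E^{2i,i}(X)\otimes\Z_\ell\to E_\et^{2i,i}(X)$. So the hypotheses of the introduction are instances of the following one.

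\begin{itemize}
\item[$(\mathrm T_s^E)$] The group $C_0(M(P)\{-s\})$ is torsion-free for all smooth projective $P$.
\end{itemize}

Since $M(P)\{1\}$ is a summand of $M(P\times\P^1)$, the property $(\mathrm T^E_s)$ implies $(\mathrm T^E_r)$ for all $r\leq s$.

\begin{lem}\label{hurewicz}
Let $g\colon U'\to U$ be a morphism of smooth varieties inducing isomorphisms $H^j(U_{\ov k},\Z/\ell)\simeq H^j(U'_{\ov k},\Z/\ell)$ for $j<e$. If $e\geq 2s+3$, then
\[
g_*\colon\pi_0^\et(M(U')\{-s\})\to\pi_0^\et(M(U)\{-s\})
\]
is bijective.
\end{lem}

\begin{proof}
Let $K$ be the cofiber of $\rho(\Sigma^\infty_+g)$, which is $0$-connective. Let $F$ be a sheaf of $\Z/\ell$-modules on $\Spec k$. By the Hochschild--Serre spectral sequence, $\Hom(K,F[j])=0$ for $j<e$, and so $\Hom(K/\ell,F[j])=0$ for $j<e$. If the lowest non-zero homotopy sheaf $G$ of $K/\ell$ lies in degree $j$, then $G/\ell\neq0$ because $\ell^2G=0$, and the map $K/\ell\to(G/\ell)[j]$ is non-zero. Hence $K$ is $e$-connective. The realization of the cofiber of $M(U')\{-s\}\to M(U)\{-s\}$ is then $3$-connective, so its global sections are $2$-connective.
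\end{proof}

\begin{lem}\label{generic}
Let $X$ be smooth and connected. An element of $E^{p,q}(X,\Z/\ell)$ which vanishes in $E_\et^{p,q}(X,\Z/\ell)$ vanishes on a dense open subset of $X$.
\end{lem}

\begin{proof}
Passing to the colimit over open subsets, we must show that $E^{p,q}(K,\Z/\ell)\to E_\et^{p,q}(K,\Z/\ell)$ is injective for $K=k(X)$. For motivic cohomology, the source vanishes if $p>q$, and the map is bijective if $p\leq q$ by the theorem of Rost and Voevodsky \cite{Voe11}.

For cobordism, compare the slice spectral sequence modulo $\ell$ with (\ref{ahss}) modulo $\ell$. Both filtrations are finite, and the map on the first pages is injective by the previous case. So it is enough to show that the \'etale spectral sequence degenerates. Restriction to $K(\mu_\ell)$ is injective on the first page, so we may assume that $\mu_\ell\subset k$. The differentials commute with multiplication by elements of $\LL$ and by symbols of units of $K$. By \cite{Voe11}, the first page is generated under these operations by the groups $H^0(k,\mu_\ell^{\otimes j})$, $j\in\Z$. These consist of permanent cycles, because they come from $k$ and the differentials raise the cohomological degree by at least $3$.
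\end{proof}

\section{Open varieties and projective varieties}\label{sec-key}

In this section we show that, modulo $\ell^m$, homology classes of smooth varieties come from smooth projective varieties (Proposition \ref{key}). We remove the boundary divisors one at a time.

Let $B$ be a smooth connected projective variety of dimension $d$, let $D_1,\dots,D_b$ be smooth divisors on $B$ meeting transversally, with $b\geq 1$, and let $U$ be the complement of their union. The $D_j$ may be disconnected or empty.

\begin{lem}\label{root}
Let $e\geq2$ and let $\nu$ be a power of $\ell$. There exist a smooth projective variety $B'$ of pure dimension $e$, smooth divisors $D'_1,\dots,D'_b$ on $B'$ meeting transversally, with complement $U'$, and a morphism $f\colon B'\to B$, with the following properties.

(a) We have $f^*D_j=D_j'$ for $j<b$, and $f^*D_b=\nu D_b'$.

(b) The map $U'\to U$ factors through a closed immersion $g\colon U'\to U\times\P^{2e-1}$. Its image is the transverse intersection of $c=d+e-1$ divisors, whose classes are positive multiples of a single ample class.

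(c) The map $g$ induces isomorphisms on $H^j((-)_{\ov k},\Z/\ell)$ for $j<e$.
\end{lem}

It is essential that the dimension of $B'$ does not depend on $\nu$.

\begin{proof}
Let $L=\mathcal O(D_b)$, with canonical section $\sigma$, and let $L^\times\to B$ be the complement of the zero section. Set
\[
\widetilde B=\{(u,t)\in L^\times\times\A^1 : t^\nu u=\sigma\}.
\]
Write points of $\P^{2e-1}$ as $[x:y]$ with $x,y\in\A^e$, and let $\Gm$ act on $\widetilde B\times\P^{2e-1}$ by
\[
\lambda\cdot(u,t,[x:y])=(\lambda^{-\nu}u,\lambda t,[x:\lambda y]).
\]
Let $Q$ be the quotient, that is, the relative $\operatorname{Proj}$ over $B$ of the algebra of $\Gm$-invariants of $\mathcal O_{\widetilde B}[x,y]$. Over an open subset $W\subset B$ on which $L$ is trivial, the slice $u=1$ identifies $Q$ with
\[
\bigl(\{t^\nu=\sigma\}\times\P^{2e-1}\bigr)/\mu_\nu,\qquad \{t^\nu=\sigma\}\subset W\times\A^1 .
\]
Thus $Q$ is a projective variety of dimension $d+2e-1=c+e$. Over $B-D_b$, the slice $t=1$ identifies $Q$ with $(B-D_b)\times\P^{2e-1}$.

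The action is free outside the loci $\{t=0,\,x=0\}$ and $\{t=0,\,y=0\}$, whose image $\Sigma\subset Q$ has dimension at most $d+e-2=c-1$. The local description shows that $Q-\Sigma$ is smooth. It also shows that, on $Q-\Sigma$, the divisor $\{t=0\}$ and the pull-backs of $D_1,\dots,D_{b-1}$ are smooth and meet transversally, and that $D_b$ pulls back to $\nu\{t=0\}$.

Embed $Q$ in a projective space. By Bertini's theorem (over a finite field, by \cite[Theorem 1.3]{Poo04}) we may successively choose $c$ hypersurfaces whose intersection $B'$ with $Q$ misses $\Sigma$, and which cut transversally every stratum of $Q-\Sigma$ defined by these divisors. The restrictions $D'_j$ of the divisors to $B'$ satisfy (a) and (b).

For (c) we work over $\ov k$. Let $\jmath\colon U\times\P^{2e-1}\to Q$ be the inclusion, and let $F=R\jmath_*\Z/\ell$. Since $Q-B'$ is a union of $c$ affine open subsets, its cohomological dimension is at most $\dim Q+c-1$. By Verdier duality, $H^j_c(Q-B',F)$ is dual to $H^{2\dim Q-j}(Q-B',\jmath_!\Z/\ell)$, so it vanishes for $j\leq\dim Q-c=e$. Hence
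\[
H^j(U\times\P^{2e-1},\Z/\ell)=H^j(Q,F)\to H^j(B',F)
\]
is bijective for $j<e$. \'Etale locally along $B'$, the variety $Q$ with its divisors is the product of $B'$ with its divisors and $\A^c$. By smooth base change, $F|_{B'}$ is the direct image of $\Z/\ell$ from $U'$, and so $H^j(B',F)=H^j(U',\Z/\ell)$.
\end{proof}

Let $V=B-\bigcup_{j<b}D_j$ and $V'=B'-\bigcup_{j<b}D'_j$. Let $\iota\colon U\to U\times\P^{2e-1}$ be given by a rational point of $\P^{2e-1}$.

\begin{lem}\label{extend}
In the situation of Lemma \ref{root}, suppose that $e\geq 2d$ and $\nu=\ell^{m+e}$.

(a) The composition $M(U')\to M(U)\to M(U)/\ell^m$ extends to a morphism $M(V')\to M(U)/\ell^m$.

(b) There is a morphism $\theta\colon M(U)\to M(U')$ such that $g\circ\theta$ is a non-zero integer multiple of $\iota$.
\end{lem}

\begin{proof}
(a) Let $D=V\cap D_b$ and $D'=V'\cap D'_b$. The map $f$ induces a morphism of Gysin triangles
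\[
\begin{array}{ccccc}
M(D')\{1\}[-1]&\longrightarrow&M(U')&\longrightarrow&M(V')\\
\big\downarrow{\scriptstyle\delta}&&\big\downarrow&&\big\downarrow\\
M(D)\{1\}[-1]&\longrightarrow&M(U)&\longrightarrow&M(V).
\end{array}
\]
Let $[\nu](T)$ be the $\nu$-series of the formal group law of $E$, let $\langle\nu\rangle(T)=[\nu](T)/T$, and let $\tau$ be the first Chern class of the normal bundle of $D'$. By the ramification formula \cite[\S4]{Deg08}, $\delta$ is multiplication by $\langle\nu\rangle(\tau)$ followed by the map induced by $D'\to D$. (For motivic cohomology, $\langle\nu\rangle(\tau)=\nu$.) Now
\[
\langle\nu\rangle(T)=\prod_{j=0}^{m+e-1}\langle\ell\rangle([\ell^j](T))\ \in\ (\ell,T)^{m+e}\subset(\ell^m,T^e),
\]
and $\tau^e=0$ by (\ref{vanishing}), since $\dim D'<e$. Thus $\delta$ is divisible by $\ell^m$. It follows that $M(D')\{1\}[-1]\to M(U')\to M(U)/\ell^m$ is zero, which proves (a).

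(b) Since $M(U)$ is compact, we may use rational coefficients. Since $E\otimes\Q$ is an $H\Q$-algebra, it suffices to treat $H\Q$-modules. Let $h$ be the hyperplane class of $\P^{2e-1}$. The projective bundle formula gives morphisms
\[
\iota_j\colon M(U)\{j\}\to M(U\times\P^{2e-1}),\qquad 0\leq j\leq 2e-1,
\]
with $\iota_0=\iota$ and $h\,\iota_j=\iota_{j-1}$ for $j\geq 1$. By Lemma \ref{root}(b), $g\circ g^!$ is multiplication by $a(h+v)^c$ for some $a\in\Q^\times$ and $v\in\Pic(U)\otimes\Q$. We have $v^{d+1}=0$, and $c+d\leq 2e-1$ because $e\geq 2d$. So we may define
\[
\eta=\sum_{j=0}^d\binom{-c}{j}\,\iota_{c+j}\circ v^j\colon M(U)\{c\}\to M(U\times\P^{2e-1}),
\]
and the binomial theorem gives $(h+v)^c\eta=\iota\{c\}$. Take $\theta=(g^!\circ\eta)\{-c\}$.
\end{proof}

\begin{prop}\label{key}
Let $U$ be a smooth $k$-variety, let $x\in\pi_0^\et(M(U)\{-s\})$, and let $m\geq1$. There exist a smooth projective $k$-variety $P$, a class $\gamma\in\pi_0^\et(M(P)\{-s\})$ and a morphism of motives
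\[
\varphi\colon M(P)\to M(U)/\ell^m
\]
such that $\varphi_*\gamma$ is the reduction of $x$ modulo $\ell^m$. If a non-zero multiple of $x$ is motivic, then $\gamma$ can be chosen with the same property.
\end{prop}

\begin{proof}
The statement passes to direct summands of $M(U)$. By Lemma \ref{alteration}, we may therefore assume that $U$ is the complement of $b$ smooth divisors meeting transversally in a smooth projective variety $B$. We argue by induction on $b$, for all $B$ and $m$ at once. If $b=0$, take $P=B$.

Let $b\geq1$. Treating the components separately, we may assume that $B$ is connected, of dimension $d$. Choose $e\geq\max(2,2d,2s+3)$ and apply Lemma \ref{root} with $\nu=\ell^{m+e}$. By Lemma \ref{hurewicz}, there is a unique $x'\in\pi_0^\et(M(U')\{-s\})$ with $g_*x'=\iota_*x$. In particular, $f_*x'=x$. If $g\circ\theta=a\iota$ as in Lemma \ref{extend}(b), then $ax'=\theta_*x$, because $g_*$ is injective. Hence if a non-zero multiple of $x$ is motivic, the same holds for $x'$, and for its image $x''\in\pi_0^\et(M(V')\{-s\})$.

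Lemma \ref{extend}(a) gives a morphism $\psi\colon M(V')\to M(U)/\ell^m$ which sends $x''$ to the reduction of $x$. As $\ell^{2m}\psi=0$, it factors through $M(V')/\ell^{2m}$. Now $V'$ is the complement of $b-1$ divisors in $B'$. Apply the induction hypothesis to $(V',x'',2m)$ and compose with this factorization.
\end{proof}

\begin{cor}\label{divisible}
Assume $(\mathrm T^E_s)$. Let $N$ be a direct summand of $M(U)\{-s\}$ for some smooth variety $U$, and let $\xi\in C_0(N)$ be a torsion element with $\partial\xi=0$. Then $\xi\in\ell^mC_0(N)$ for all $m$.
\end{cor}

\begin{proof}
We may assume that $N=M(U)\{-s\}$. By (\ref{les}), $\xi$ is the image of a class $x\in\pi_0^\et(N)$, a non-zero multiple of which is motivic. The class $\gamma$ of Proposition \ref{key} is then motivic, by $(\mathrm T^E_s)$. Hence so is the reduction of $x$ modulo $\ell^m$. This means that $\xi$ vanishes in $C_0(N/\ell^m)$.
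\end{proof}

\section{Proof of Theorem \ref{thm-chow}}\label{sec-main}

In order to apply Corollary \ref{divisible}, we realize certain complexes of varieties inside motives of open varieties.

By a \emph{$b$-cube} we mean a contravariant functor $S\mapsto N_S$ on the poset of subsets of $\{1,\dots,b\}$. For a $b$-cube of motives and $n\geq0$, set
\[
\sk_nN_\bullet=\cofib\Bigl(\colim_{0<|S|\leq n}N_S\to N_\emptyset\Bigr).
\]
Then $\sk_0N_\bullet=N_\emptyset$, there are cofiber sequences
\begin{equation}\label{skeleta}
\sk_{n-1}N_\bullet\to\sk_nN_\bullet\to\bigoplus_{|S|=n}N_S[n],
\end{equation}
and $\sk_nN_\bullet$ is the total cofiber of the cube for $n\geq b$.

\begin{lem}\label{cube}
Let $X_\bullet$ be a cube of smooth varieties and let $n\geq0$. Then $(\sk_nM(X_\bullet))\{n\}[-n]$ is a direct summand of the motive of a smooth variety.
\end{lem}

\begin{proof}
We first reduce to the case of an $n$-cube, by barycentric subdivision. For non-empty $T\subset\{1,\dots,n\}$, let $Y_T$ be the disjoint union, over all chains of subsets $(S_t)_{t\in T}$ with $|S_t|=t$, of the varieties $X_{S_{\max T}}$. Let $Y_\emptyset=X_\emptyset$. Passing to subchains makes $Y_\bullet$ an $n$-cube. The colimit of $M(Y_T)$ over $T\neq\emptyset$ is a colimit over all chains in the poset $\{S:0<|S|\leq n\}$. The map sending a chain to its largest member is cofinal, because the chains of non-empty subsets of a given $S$ form a contractible poset. Therefore $\sk_nM(Y_\bullet)\simeq\sk_nM(X_\bullet)$.

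So let $X_\bullet$ be an $n$-cube. We may assume that all $X_S$ are affine. Indeed, choose affine Jouanolou torsors $J_S\to X_S$, and replace $X_T$ by the fiber product over $X_T$ of the pull-backs of the $J_S$ for $S\subset T$. This does not change the cube of motives.

We now use induction on $n$, the case $n=0$ being trivial. View $X_\bullet$ as a morphism of $(n-1)$-cubes $V_\bullet\to W_\bullet$. Choose closed immersions $V_S\to\A^{m_S}$ and replace $W_T$ by $W_T\times\prod_{S\subset T}\A^{m_S}$. We may thus assume that every $V_T\to W_T$ is a closed immersion.

For a closed immersion $V\to W$ of smooth affine varieties, with ideal $I$, let
\[
Z=\Spec\mathcal O(W)[t,t^{-1}I]
\]
be the deformation to the normal cone. It is smooth and affine, and it is functorial for arbitrary morphisms of pairs $(W,V)$. It contains $W\times\Gm$ as the open subset $t\neq0$, and $V\times\A^1$ as a closed subvariety transverse to $t=0$. By purity, the cofibers of the rows of the square
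\[
\begin{array}{ccc}
M(V\times\Gm)&\longrightarrow&M(V\times\A^1)\\
\big\downarrow&&\big\downarrow\\
M(W\times\Gm)&\longrightarrow&M(Z)
\end{array}
\]
are $M(V)\{1\}$ and $M(N_{V/W})\{1\}$, and the map between them is induced by the zero section. So the square is a pushout. The arrow $M(\Gm)\to M(\A^1)$ is the direct sum of the identity of $\one$ and of $\one\{1\}[-1]\to0$. We obtain a decomposition
\[
M(Z)\simeq M(W)\oplus\cofib\bigl(M(V)\to M(W)\bigr)\{1\}[-1],
\]
natural in the pair. Applying this to $(W_\bullet,V_\bullet)$, we get an $(n-1)$-cube $Z_\bullet$ of smooth affine varieties such that $(\sk_nM(X_\bullet))\{1\}[-1]$ is a direct summand of $\sk_{n-1}M(Z_\bullet)$. We conclude by induction.
\end{proof}

The following is the general form of Theorem \ref{thm-chow}.

\begin{thm}\label{main}
Let $E$ be $H\Z_{(\ell)}$ or $\MGL_{(\ell)}$, and assume $(\mathrm T^E_s)$. Let $X$ be a smooth projective $k$-variety. If $n\geq1$ and $r+n<s$, then
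\[
C_n(M(X)\{-r\})=0\qquad\text{and}\qquad C_n(M(X)\{-r\}/\ell^m)=0\ \text{ for all }m\geq 1.
\]
\end{thm}

\begin{proof}
It suffices to show that $C_n(M(X)\{-r\}/\ell)=0$. Indeed, the case of $\ell^m$ then follows by d\'evissage, and $C_n(M(X)\{-r\})$ is $\ell$-divisible and derived $\ell$-complete, hence zero. We may assume that $X$ is connected of dimension $d$, and that the theorem holds in all dimensions less than $d$.

Let $\xi\in C_n(M(X)\{-r\}/\ell)$. The class $\partial\xi\in E^{2(d-r)-n+1,d-r}(X,\Z/\ell)$ has trivial \'etale realization, so by Lemma \ref{generic} it vanishes on a dense open subset $V\subset X$. Under duality, Gysin morphisms correspond to pull-backs in cohomology. By Lemma \ref{alteration} we may therefore assume that $X-V$ is a union of smooth divisors $D_1,\dots,D_b$ meeting transversally.

Put $D_S=\bigcap_{j\in S}D_j$, with $D_\emptyset=X$. By localization and the Mayer--Vietoris property for closed covers, the total cofiber of $M(D_\bullet)$ is the Borel--Moore motive $M(V)^\vee\{d\}$, and the map to it from $M(X)$ induces restriction to $V$. Let $N_\bullet$ be the $(b+1)$-cube obtained by tensoring $M(D_\bullet)\{-r\}$ with the arrow $\ell\colon\one\to\one$, and set $N=\sk_nN_\bullet$. Since $n\geq 1$, we have morphisms
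\[
M(X)\{-r\}/\ell\xrightarrow{\ \alpha\ }N\xrightarrow{\ \beta\ }M(V)^\vee\{d-r\}/\ell .
\]

We claim that $\partial(\alpha_*\xi)=0$. By (\ref{skeleta}), the cofiber of $\beta$ is an iterated extension of motives $M(D_S)\{-r\}[j]$ with $j>n$. These have trivial $\pi_n$, so $\beta$ is injective on $\pi_{n-1}$. The claim follows, because $\partial\xi$ vanishes on $V$.

Next, the $\ell$-th power map of $\P^1$ acts on $M(\P^1)=\one\oplus\one\{1\}$ as $1\oplus\ell$. Thus $N_\bullet\{r+1\}$ is a direct summand of the motive of a cube of varieties, namely the product of $D_\bullet$ with this map. By Lemma \ref{cube}, $N[-n]$ is a direct summand of $M(U)\{-r-n-1\}$ for some smooth variety $U$. The element $\alpha_*\xi$ is killed by $\ell^2$, and $(\mathrm T^E_{r+n+1})$ holds. By Corollary \ref{divisible}, we may write
\[
\alpha_*\xi=\ell^2\xi',\qquad\xi'\in C_n(N).
\]

Finally, let $R$ be the cofiber of $\alpha$. By (\ref{skeleta}), it has a filtration $0=R_0\to R_1\to\cdots\to R_n=R$ in which $R_j/R_{j-1}$ is a finite sum of motives $M(D_S)\{-r\}[j]$ with $S\neq\emptyset$. For such $S$ we have $\dim D_S<d$. Hence $C_j(M(D_S)\{-r\})$ vanishes for $1\leq j\leq n$ by induction, and it is torsion-free for $j=0$ by $(\mathrm T^E_r)$. It follows that $C_{n+1}(R)=0$, and that $C_n(R)$ embeds in the torsion-free group $C_n(R_n/R_{n-1})$. Consider the exact sequence
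\[
0\to C_n(M(X)\{-r\}/\ell)\xrightarrow{\alpha_*}C_n(N)\to C_n(R).
\]
The torsion element $\xi'$ vanishes in $C_n(R)$, so it lies in the group on the left, which is killed by $\ell^2$. Hence $\alpha_*\xi=0$, and $\xi=0$.
\end{proof}

\begin{cor}\label{kernel}
Let $k$ be finite, assume $(\mathrm T^E_{r+3})$, and let $X$ be smooth and projective of pure dimension $r+i$. Then the kernel of $E^{2i,i}(X)\otimes\Z_\ell\to E_\et^{2i,i}(X)$ is uniquely divisible.
\end{cor}

\begin{proof}
Let $G=E^{2i,i}(X)\otimes\Z_\ell$ and $N=M(X)\{-r\}$. By Theorem \ref{main}, $C_1(N)=C_2(N)=0$. Thus $\pi_0(N)=\Ext(\Q_\ell/\Z_\ell,G)$ injects into $E_\et^{2i,i}(X)$, and $\pi_1(N)\simeq E_\et^{2i-1,i}(X)$. The groups $H^{2j-1}(X,\Z_\ell(j))$ are finite by Deligne's theorem on weights \cite{CTSS83}. Using (\ref{ahss}) in the case of cobordism, we see that $\pi_1(N)$ is finite. Its quotient $\Hom(\Q_\ell/\Z_\ell,G)$ is torsion-free, hence zero. The exact sequence
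\[
0=\Hom(\Q_\ell/\Z_\ell,G)\to\Hom(\Z[1/\ell],G)\to G\to\Ext(\Q_\ell/\Z_\ell,G)
\]
now identifies the kernel in question with $\Hom(\Z[1/\ell],G)$, which is a $\Q_\ell$-vector space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-chow}]
Take $E=H\Z_{(\ell)}$. Part (a) follows from (\ref{les}) and Theorem \ref{main} with $n=1$, since $\pi_0(M(X)\{-r\}/\ell^m)=CH_r(X)/\ell^m$. Part (b) is Corollary \ref{kernel}.
\end{proof}

\section{Proof of Theorems \ref{thm-mgl} and \ref{thm-bass}}\label{sec-mgl}

In this section $E=\MGL_{(\ell)}$. Condition (i) of Theorem \ref{thm-mgl} says that $(\mathrm T_s^E)$ holds for all $s$.

\begin{proof}[Proof of Theorem \ref{thm-mgl}]
By (\ref{les}), condition (ii) says that $C_n(M(X)\{-r\}/\ell^m)=0$ for all smooth projective $X$, all $r$, and all $m,n\geq1$. So (i) implies (ii) by Theorem \ref{main}. Conversely, $C_1(M(X)\{-r\}/\ell)$ surjects onto the $\ell$-torsion of $C_0(M(X)\{-r\})$, so (ii) implies (i).
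\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bass}]
(a) By Theorem \ref{thm-mgl} and (\ref{vanishing}), all the groups $E^{p,q}(X,\Z/\ell^m)$ are finite when $X$ is smooth and projective. By Lemma \ref{alteration} and the Gysin triangles, the same is true for every smooth $U$. The long exact sequences show that it remains true when $E$ is replaced by $E/(a_1,\dots,a_t)$, for any $t$. The cofiber of $E/(a_1,\dots,a_t)\to H\Z_{(\ell)}$ is built by extensions and filtered colimits from spectra $E\{j\}[n]$ with $j>t$ and $n\geq1$. By (\ref{vanishing}), for fixed $U,p,q$ and large $t$ we get
\[
(E/(a_1,\dots,a_t))^{p,q}(U,\Z/\ell^m)\simeq H^{p,q}(U,\Z/\ell^m).
\]

(b) By Theorem \ref{main} with $n=1$, the derived $\ell$-completion of $E^{2i,i}(X)$ injects into $E_\et^{2i,i}(X)$. Its image is $A^i(X)$, by condition (i). Hence $E^{2*,*}(X)/\ell^m\simeq A^*(X)/\ell^m$ as $\LL$-modules, and (b) follows from (\ref{quotient}).

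(c) The Chern numbers are morphisms of spectra $\MGL\to H\Z\{t\}$, and together they induce an isomorphism
\begin{equation}\label{chern}
E^{2i,i}(X)\otimes\Q_\ell\simeq\bigoplus_{t\geq 0}CH^{i+t}(X)\otimes\LL_t\otimes\Q_\ell .
\end{equation}
They commute with \'etale realization. Since $\cl\otimes\Q$ is injective for $X$, the kernel of the surjection $E^{2i,i}(X)\otimes\Z_\ell\to A^i(X)$ is torsion. By Corollary \ref{kernel} it is zero. Now (\ref{quotient}) gives $CH^*(X)\otimes\Z_\ell\simeq A^*(X)\otimes_\LL\Z$. Under this isomorphism $\cl$ is the map induced by $\rho(\MGL)\to\rho(H\Z)$, which is the Thom map. Finite generation follows because each $A^i(X)$ is a finitely generated $\Z_\ell$-module.

Suppose finally that $X$ satisfies the Tate conjecture. Then $\cl\otimes\Q$ is bijective. Comparing (\ref{chern}) with (\ref{ahss}), we see that the rank of $E_\et^{2i,i}(X)$ is at most that of $A^i(X)$. As $A^i(X)$ is saturated, the two groups coincide.
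\end{proof}

\end{document}
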